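\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cyl}{C^\infty(\overline\Omega)}

\title{Global uniqueness for backscattering by potentials in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger operators in $\RR^3$ whose potential $v$ is smooth in a finite closed circular cylinder and zero outside it. Assume that $v$ does not vanish to infinite order on any open part of the lateral surface, a condition which holds on an open dense set of such potentials. We prove that $v$ is then determined, among all potentials smooth in the cylinder, by its backscattering amplitude, and even by its backscattering transform $Bv$ modulo smooth functions. No smallness, symmetry, sign or analyticity is assumed. The same potentials are determined by the scattering data for a single incident direction.
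\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove a global uniqueness theorem for the inverse backscattering problem in three dimensions, for an explicit class of large and non-analytic potentials.

We begin with the data. Let $v$ be a bounded, complex-valued function with compact support in $\RR^3$, and let $R(k)$ be convolution with $\ee^{\ii k|x|}/(4\pi|x|)$. For real $k$ the norm of $R(k)$ in $L^2$ of a fixed bounded set is $O(1/|k|)$. Hence
\begin{equation}\label{born}
T_v(k)=v(I+R(k)v)^{-1}=\sum_{N\ge0}(-1)^Nv(R(k)v)^N
\end{equation}
is defined for large $|k|$, and it has a meromorphic continuation in $k$ (see \cite[Chapter 3]{DZ}). It is symmetric for the bilinear form $\scalar fg=\int fg\dd x$. Put $e_\zeta(x)=\ee^{\ii\zeta\cdot x}$. Up to a constant factor, the scattering amplitude for the incoming momentum $\zeta$ and the outgoing momentum $-\eta$ is $\scalar{T_v(k)e_\zeta}{e_\eta}$, where $|\zeta|=|\eta|=|k|$. The backscattering amplitude is
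$$
A_v(k,\zeta)=\scalar{T_v(k)e_\zeta}{e_\zeta}.
$$
The inverse backscattering problem asks whether $A_v$ determines $v$.

Melin's backscattering transform \cite{M1,M2,BM} is a series $Bv=\sum_1^\infty B_Nv$ which converges in $\mathcal D'(\RR^3)$. Its terms have compact support and are given by
\begin{equation}\label{BN}
\scalar{B_Nv}{e_{2\zeta}}=\frac{(-1)^{N-1}}2\sum_\pm\scalar{v(R(\pm k)v)^{N-1}e_\zeta}{e_\zeta},\qquad k=|\zeta|.
\end{equation}
This is the Fourier transform of the formulas in \cite[Section 1]{BM}, since the free wave group $K_0(t)$ satisfies $\dot K_0(t)e_\zeta=\cos(kt)e_\zeta$ and $\int_0^\infty\ee^{\ii kt}K_0(t)\dd t=R(k)$. The terms become smoother as $N$ grows. We shall use the following form of this fact (\cite[Theorem 8]{M2}, restated as \cite[Theorem 1.1]{BM}).

\begin{theorem}[Melin]\label{melin}
For every integer $l\ge0$ there is an $N_0$ such that the series $\sum_{N\ge N_0}\Delta^lB_Nv$ converges absolutely in $L^2_{\rm loc}(\RR^3)$ whenever $v$ is bounded and compactly supported.
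\end{theorem}

Belti\c t\u a and Melin \cite{BM} made this smoothing precise in Sobolev spaces, and deduced that $Bv$ has the same leading singularities as $v$. We shall show that the weak singularities which remain in the terms of high order determine the smooth part of $v$ as well.

Write $x=(x',z)$ and $x'=r\omega(\vp)$, where $\omega(\vp)=(\cos\vp,\sin\vp)$. Fix $h>0$ and let
$$
\Omega=\{r<1,\ 0<z<h\},\qquad\Gamma=\{r=1,\ 0<z<h\}.
$$
By scaling, the choice of the radius is no restriction. Functions in $\Cyl$ may be complex-valued, and they are extended by zero to $\RR^3$.

\begin{definition}
A function $v\in\Cyl$ \emph{vanishes to order $s$} on an open set $U\subset\Gamma$ if $\p_r^nv=0$ on $U$ for $0\le n<s$. It is \emph{non-flat} if there is no non-empty open $U\subset\Gamma$ on which it vanishes to every order.
\end{definition}

We can now state the main theorem.

\begin{theorem}\label{main}
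Let $v,w\in\Cyl$ and assume that $v$ is non-flat. Then $v=w$ under either of the following conditions:
\begin{itemize}
\item[\rm(i)] $A_v(k,k\eta)=A_w(k,k\eta)$ for all $k$ in a non-empty open interval and all $\eta$ in a non-empty open subset of $\mathbb S^2$;
\item[\rm(ii)] $Bv-Bw\in C^\infty(\RR^3)$.
\end{itemize}
\end{theorem}

Every $v$ which is different from zero on $\Gamma$ is non-flat. So is every $v$ for which the restriction of $\operatorname{Re}v$ to $\overline\Gamma$ has no critical zero. The last condition is open, and it is dense by Sard's theorem. This gives our first corollary.

\begin{corollary}
The potentials which are determined by their backscattering data among all potentials in $\Cyl$ contain an open dense subset of $\Cyl$.
\end{corollary}

The second corollary concerns all smooth compactly supported potentials, placed in a background which may be as weak as we please.

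\begin{corollary}
Let $c\ne0$, let $s\ge0$ be an integer, and let $v_0=c(1-r^2)^s$ in $\Omega$. Then $u\mapsto A_{v_0+u}$ and $u\mapsto B(v_0+u)$ are injective on $C_0^\infty(\Omega)$.
\end{corollary}

The method also applies to the fixed angle problem.

\begin{theorem}\label{fixed}
Let $v,w\in\Cyl$, where $v$ is non-flat, and let $\eta_0$ be a unit vector orthogonal to the axis of $\Omega$. If $\scalar{(T_v(k)-T_w(k))e_{k\eta_0}}{e_{k\eta}}=O(k^{-\infty})$ as $k\to+\infty$, uniformly in $\eta\in\mathbb S^2$, then $v=w$.
\end{theorem}

We do not settle the problem for potentials in $C_0^\infty(\RR^3)$, that is, the case $c=0$ of the last corollary. For these $Bv$ is smooth, so no argument based on singularities can apply. The shape of $\Omega$ is also used in an essential way.

The idea of the proof is as follows. A horizontal ray stays in its plane when it is reflected at $\Gamma$. If its chords subtend the angle $2\alpha$, it is sent straight back after $j$ reflections when $2j\alpha$ is an odd multiple of $\pi$, and its time delay is then $2j\sin\alpha$. The leading term of its amplitude depends only on the behaviour of $v$ at $\Gamma$, but the next term contains the integral of $v$ along the ray. An arithmetic argument separates these rays from all others when $j$ is a prime, and there are enough of them to determine the X-ray transform of $v$ in every horizontal plane. In Section 2 we pass from the data to horizontal beams and remove the glancing rays. The reflected waves are constructed in Section 3, and their contributions to the amplitude are computed in Section 4. The theorems are proved in Section 5.

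We add some comments on earlier work. Uniqueness for small potentials, and local uniqueness near generic ones, were obtained in various spaces in \cite{ER,S2,L,MU}. Stefanov \cite{S1} proved uniqueness for two potentials one of which dominates the other. Rakesh and Uhlmann \cite{RU} proved it for two smooth potentials whose difference has controlled angular derivatives; they also point out a gap in a general proof proposed by Ramm. Hu, Zhang, Zheng and Zou \cite{HZZZ} determine the support, assumed convex, under a sign condition near its boundary. Conormal singularities of the potential were recovered by Greenleaf and Uhlmann \cite{GU} and Joshi \cite{J}, and Sobolev singularities in \cite{RV,BM,Me}. These results on singularities give information about the potential modulo smoother functions, whereas Theorem~\ref{main} gives the potential itself. For the fixed angle problem, Rakesh and Salo \cite{RS} proved uniqueness from two opposite incident directions; see also the preprint \cite{Si}.

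Several of our tools are classical. The construction in Section 3 is a version of the Debye series \cite{N} for potentials without symmetry, and it uses the factorization method for reflection of singularities \cite{T}. The idea of reading a lower order coefficient from the singularities carried by the rays of an integrable billiard goes back to Guillemin and Melrose \cite{GM}. Integrals over broken rays were used in inverse problems by Eskin \cite{E}, and Ilmavirta \cite{I} studied them in the disc by means of Fourier series.

Throughout the paper $v,w\in\Cyl$, $p=v-w$, and $k$ is large and positive. We write $T_v=T_v(k)$, $R=R(k)$, $D_z=-\ii\p_z$, $D_\vp=-\ii\p_\vp$ and $\hat g(\xi)=\int\ee^{-\ii\xi z}g(z)\dd z$. A quantity is \emph{negligible} if it is $O(k^{-\infty})$. The Bessel function and the Hankel function of the first kind are denoted by $J_m$ and $H_m$.

\section{Reduction to horizontal beams}

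Only the following consequence of the hypotheses of Theorem~\ref{main} will be used.

\begin{lemma}\label{data}
Each of the conditions {\rm(i)} and {\rm(ii)} implies that, uniformly for $|\zeta|=k$,
\begin{equation}\label{sym}
(A_v-A_w)(k,\zeta)+(A_v-A_w)(-k,\zeta)=O(k^{-\infty}).
\end{equation}
\end{lemma}

\begin{proof}
The function $A_v(k,k\eta)$ is meromorphic in $k$ and real analytic in $\eta$. Hence (i) makes both terms vanish. Assume (ii) and let $l$ be given. If $M$ is large, then $f=\sum_{N\le M}(B_Nv-B_Nw)$ has compact support, and $\Delta^lf\in L^2$ by Theorem~\ref{melin}. Thus $\scalar f{e_{2\zeta}}=O(k^{-2l})$. By \eqref{born} and \eqref{BN}, the left-hand side of \eqref{sym} is $2\scalar f{e_{2\zeta}}+O(k^{-M})$.
\end{proof}

Choose a real and even $\gamma\in C_0^\infty((-\frac12,\frac12))$ which equals $1$ near $0$. Put
$$
\kappa=\kappa(\xi)=(k^2-\xi^2)^{1/2},\qquad\zeta(\vt,\xi)=(\kappa\,\omega(\vt),\xi).
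$$
The horizontal beam with direction $\vt$ and profile $g\in C_0^\infty(\RR)$ is
\begin{equation}\label{beam}
E_\vt g=\frac1{2\pi}\int e_{\zeta(\vt,\xi)}\gamma(\xi/k)\hat g(\xi)\dd\xi
=\sum_{m\in\ZZ}\ii^m\ee^{\ii m(\vp-\vt)}J_m(\kappa(D_z)r)\gamma(D_z/k)g.
\end{equation}
It solves the equation $(\Delta+k^2)u=0$. Taylor's formula in the variable $1/k$ gives
\begin{equation}\label{taylor}
\gamma(\xi/k)\ee^{\ii(\kappa-k)\omega(\vt)\cdot x'}=\sum_{s<M}k^{-s}P_s(x',\xi)+O\big(k^{-M}(1+|\xi|)^{2M}\big),\qquad r\le1.
\end{equation}
Here the $P_s$ are polynomials, $P_0=1$, and $P_s(x',0)=0$ for $s>0$. Hence $E_\vt g$ has the expansion $\ee^{\ii k\omega(\vt)\cdot x'}\sum k^{-s}P_s(x',D_z)g$ in $\Omega$.

When $\phi\in C_0^\infty(\RR)$ we average the data over $\xi$ and set
$$
\mathcal A_\vt(\phi)=\frac1{2\pi}\int(A_v-A_w)(k,\zeta(\vt,\xi))\gamma(\xi/k)\hat\phi(\xi)\dd\xi.
$$
The next lemma allows us to keep one of the two beams away from the ends of the cylinder.

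\begin{lemma}\label{ends}
Assume that $\phi$ vanishes near $0$, $h$ and $2h$. Then there are $\psi_1\in C_0^\infty((0,h))$ and $\psi_2\in C_0^\infty(\RR)$ such that $\psi_1(z)\psi_2(z)\phi(2z)=\phi(2z)$ on $[0,h]$ and
$$
\mathcal A_\vt(\phi)=\frac1{2\pi}\int\scalar{(T_v-T_w)E_\vt(\psi_1\ee^{\ii\xi z})}{E_\vt(\psi_2\ee^{\ii\xi z})}\hat\phi(\xi)\dd\xi+O(k^{-\infty}).
$$
\end{lemma}

\begin{proof}
Choose $\psi_0\in C_0^\infty(\RR)$ equal to $1$ near $[0,h]$. Choose $\psi_1$ equal to $1$ on so large a part of $(0,h)$ that
$$
(1-\psi_1(z))(1-\psi_1(z'))\phi(z+z')=0\quad\text{near }[0,h]^2,
$$
and put $\psi_2=2\psi_0-\psi_1$. Insert \eqref{taylor} on both sides of the asserted formula. Since $T_v-T_w$ is uniformly bounded in $L^2(\Omega)$, each side is then expanded in traces of $T_v-T_w$ composed with trace class operators. Their kernels at $((x',z),(y',z'))$ are the terms of
$$
\ee^{\ii k\omega(\vt)\cdot(x'+y')}\sum_{s,s'}k^{-s-s'}P_s(x',D_z)P_{s'}(y',D_{z'})G(z,z').
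$$
On the left $G=\phi(z+z')$, and on the right $G=\psi_1(z)\psi_2(z')\phi(z+z')$. As $T_v-T_w$ is symmetric, we may symmetrize $G$. The symmetric part of $\psi_1\otimes\psi_2$ is $\psi_0\otimes\psi_0-(\psi_0-\psi_1)\otimes(\psi_0-\psi_1)$, so the two functions $G$ then agree near $[0,h]^2$.
\end{proof}

We shall pair a beam of direction $\vt'$ with a beam of direction $\vt$. The scattering angle is then
$$
\Theta=\pi+\vt-\vt',
$$
and backscattering corresponds to $\Theta=\pi$. We now show that rays which are almost tangent to $\Gamma$ do not contribute unless $\Theta\in2\pi\ZZ$.

\begin{lemma}\label{glancing}
Let $M$ be a positive integer, and assume that $0<(2M+2)\beta<\operatorname{dist}(\Theta,2\pi\ZZ)$. Let $\chi\in C_0^\infty((-1,1))$ equal $1$ on $[-\cos\beta,\cos\beta]$. Then, uniformly for $|\xi|,|\xi'|\le k/2$,
$$
\scalar{T_v(1-\chi(D_\vp/k))e_{\zeta(\vt',\xi')}}{e_{\zeta(\vt,\xi)}}=O(k^{-M}).
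$$
\end{lemma}

\begin{proof}
Write $1-\chi=\chi_++\chi_-$, where $\chi_\pm(b)=0$ for $\pm b\le\cos\beta$. The two parts are treated in the same way, and we consider $\chi_+$. We say that a family $f$, bounded in $L^2(\Omega)$, \emph{lies over} a closed arc $I$ if it has two properties. First, for every $\ep>0$ the sum of its Fourier modes $\ee^{\ii m\vp}$ with $m<(\cos\beta-\ep)k$ is negligible. Second, $f$ is negligible for $\vp$ outside any neighbourhood of $I$. These properties are preserved under multiplication by $v$, which is uniformly smooth in $\vp$.

Recall that the Fourier coefficients of $a(\vp)\ee^{\ii kS(\vp)}$ are $O((k+|m|)^{-\infty})$ when $m/k$ stays away from the values of $S'$ on $\supp a$. For $e_{\zeta(\vt',\xi')}$ we have $S'=(\kappa(\xi')/k)\,r\cos(\vp-\vt'+\pi/2)$. Since the kernel of $\chi_+(D_\vp/k)$ is negligible off the diagonal, it follows that $\chi_+(D_\vp/k)e_{\zeta(\vt',\xi')}$ lies over the arc $|\vp-\vt'+\pi/2|\le\beta$.

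We claim that $Rf$ lies over $I+[-2\beta,2\beta]$ if $f$ lies over $I$. The first property is preserved because $R$ commutes with rotations. For the second one, let $x,y\in\Omega$ have polar angles $\vp$, $\vp'$ at distance $\theta\ge2\beta+\ep$ on the circle. We have $|x'-y'|\ge2|x'|^{1/2}|y'|^{1/2}\sin(\theta/2)$, and therefore
$$
\big|\p_{\vp'}|x-y|\big|=\frac{|x'||y'|\sin\theta}{|x-y|}\le\cos(\theta/2)\le\cos(\beta+\ep/2).
$$
In this region $|x-y|\ge c(|x'|+|y'|)$. Hence the $\vp'$-derivatives of $|x-y|$ are bounded, and those of $|x-y|^{-1}$ are $O(|x-y|^{-1})$, which is square integrable. After angular cut-offs, the modes of the kernel of $R$ which can meet the non-negligible modes of $f$ thus have a negligible Hilbert--Schmidt norm. This proves the claim.

The term of index $N<M$ in \eqref{born}, applied to $\chi_+(D_\vp/k)e_{\zeta(\vt',\xi')}$, therefore lies over $|\vp-\vt'+\pi/2|\le(2N+1)\beta$. This arc does not meet the arc $|\vp-\vt-\pi/2|\le\beta$. Away from the latter, $e_{\zeta(\vt,\xi)}$ has $S'\ge-\cos\beta+\ep$ for some $\ep>0$, so the pairing is negligible. The remaining terms in \eqref{born} contribute $O(k^{-M})$.
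\end{proof}

\section{The multiply reflected waves}

In this section we solve the scattering problem asymptotically for one term in \eqref{beam},
$$
u_m^0=\ee^{\ii m\vp}J_m(\kappa(D_z)r)\gamma(D_z/k)g_1.
$$
The profile $g_1$ is supported in a fixed compact set $K\subset(0,h)$, and $b=m/k$ stays in a fixed compact subset of $(-1,1)$. We write
$$
b=\cos\alpha,\quad0<\alpha<\pi,\qquad\sigma(b)=\sin\alpha-\alpha\cos\alpha,\qquad\tau=\ee^{\ii(k\sigma(b)-\pi/4)},\qquad\lambda=2\ii k\sin\alpha.
$$
Then $\sigma'(b)=-\alpha$ and $\sigma''(b)=1/\sin\alpha$.

By a \emph{symbol} we mean a formal series $\sum_{s\ge0}k^{d-s}c_s(\vp,z,b)$ with smooth coefficients that vanish for $z\notin K$. A \emph{local operator} is a formal series of the same kind whose coefficients are differential operators in $(\vp,z)$, depending smoothly on $b$. For such series, $O(k^d)$ means that no higher power of $k$ occurs. A local operator whose leading coefficient is a function without zeros has a local inverse.

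To obtain functions we truncate the series. The sign $\equiv$ means that, for every $M$, a sufficiently late truncation gives equality up to $O(k^{-M})$. This is uniform in $m$, and on the surface $r=1$ it holds with any given number of derivatives and any given rate of decay in $z$. All constants are controlled by finitely many derivatives of the profiles.

We first factor the equation near $\Gamma$. Put $\mu=(1-b^2/r^2)^{1/2}$.

\begin{lemma}\label{riccati}
There are unique local operators $N_\pm^v=\pm\ii k\mu+O(1)$, depending smoothly on $r\le1$ near $1$, such that
\begin{equation}\label{factor}
\ee^{-\ii m\vp}(\Delta+k^2-v)\ee^{\ii m\vp}=(\p_r+r^{-1}+N_\pm^v)(\p_r-N_\pm^v).
\end{equation}
If $p$ vanishes to order $s$ on an open subset of $\Gamma$, then on that set
\begin{equation}\label{Ndiff}
N_\pm^v-N_\pm^w=-(\mp\lambda)^{-s-1}\p_r^sp+O(k^{-s-2}).
\end{equation}
\end{lemma}

\begin{proof}
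The identity \eqref{factor} is the Riccati equation
$$
(\p_rN)+r^{-1}N+N^2+k^2+r^{-2}(\ii kb+\p_\vp)^2+\p_z^2-v=0.
$$
Since $\mu\ne0$ depends only on $r$ and $b$, this determines the coefficients of $N$ one after another. The difference $Q=N_\pm^v-N_\pm^w$ satisfies
$$
(\p_rQ)+r^{-1}Q+N_\pm^vQ+QN_\pm^w=p.
$$
Hence $Q=\sum_{n\ge0}k^{-n-1}Q_n$, where $\pm2\ii\mu Q_0=p$ and $\pm2\ii\mu Q_{n+1}=-(\p_rQ_n)+\cdots$. The omitted terms are linear in $Q_0,\dots,Q_n$ and contain no $r$-derivatives of these. By induction,
$$
Q_n=-(\mp2\ii\mu)^{-n-1}\p_r^np+O((1-r)^{s-n+1}),\qquad0\le n\le s.
$$
Setting $r=1$ we get \eqref{Ndiff}.
\end{proof}

From now on $N_\pm^v$ is taken at $r=1$. The next lemma carries a wave across the cylinder. We denote by $X(\vp,\alpha,z)$ the integral of $p$, with respect to arc length, over the horizontal chord between $(\omega(\vp),z)$ and $(\omega(\vp-2\alpha),z)$. We also put $(\mathcal Vc)(\vp,z)=c(\vp-2\alpha,z)$.

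\begin{lemma}\label{cross}
There is an operator $U^v=(1+O(k^{-1}))\mathcal V$, with a local first factor, which has the following property. For every symbol $c$ there is a function $W^v[c]$, smooth for $r\le1$ and zero for $z\notin K$, such that $(\Delta+k^2-v)W^v[c]\equiv0$ for $r\le1$ and, at $r=1$,
\begin{align}
W^v[c]&\equiv\ee^{\ii m\vp}(\tau^{-1}c+\tau U^vc),\label{dir}\\
\p_rW^v[c]&\equiv\ee^{\ii m\vp}(\tau^{-1}N_-^vc+\tau N_+^vU^vc).\label{neu}
\end{align}
Moreover,
\begin{equation}\label{Udiff}
U^v-U^w=\big((2\ii k)^{-1}X+O(k^{-2})\big)\mathcal V.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(\theta,z)$ be a symbol. Define $a=\sum k^{-s}a_s(x,\theta)$ for $r\le1$ by
$$
a_0=f(\theta,z),\qquad2\ii\,\omega(\theta)\cdot\p_{x'}a_{s+1}=(v-\Delta)a_s,\qquad a_{s+1}=0\ \text{ when }x'\cdot\omega(\theta)=0.
$$
Then $\ee^{\ii kx'\cdot\omega(\theta)}a$ is a formal solution of $(\Delta+k^2-v)u=0$ for each $\theta$. So is
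$$
W=\ii^{-m}\Big(\frac{k\sin\alpha}{2\pi}\Big)^{1/2}\int_0^{2\pi}\ee^{\ii kx'\cdot\omega(\theta)+\ii m\theta}a(x,\theta)\dd\theta.
$$
For $r$ near $1$ the phase $r\cos(\theta-\vp)+b\theta$ has two non-degenerate critical points. At $r=1$ they are $\theta=\vp+\pi/2\mp\alpha$, and there $x'\cdot\omega(\theta)=\pm\sin\alpha$. The method of stationary phase gives
$$
W\equiv\ee^{\ii m\vp}\sum_\pm\ee^{\pm\ii(kr\sigma(b/r)-\pi/4)}c_\pm(r,\vp,z).
$$
At $r=1$ we have $c_\pm=C_\pm^vf$, where $C_\pm^v$ is the translation $f\mapsto f(\vp+\pi/2\mp\alpha,z)$ followed by a local operator $1+O(k^{-1})$. We take $f=(C_-^v)^{-1}c$ and $U^v=C_+^v(C_-^v)^{-1}$, and obtain \eqref{dir}.

To the order $k^{-1}$ the potential enters $C_\pm^v$ only through the value of $a_1$ at the critical point. It therefore contributes the factor $(2\ii k)^{-1}\int_0^{\pm\sin\alpha}v\dd t$, where the integral is taken along the chord and $t=x'\cdot\omega(\theta)$. This proves \eqref{Udiff}.

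A partition of unity in $\theta$ shows that each of the two terms in the expansion of $W$ is a formal solution. On the term with sign $\pm$, the first factor in \eqref{factor} with the same sign acts as $\pm2\ii k\mu+O(1)$, because $\p_r(r\sigma(b/r))=\mu$. That factor is injective on formal series, so the second factor annihilates the term. This is \eqref{neu}.
\end{proof}

Next we express the radiation condition as a boundary condition. Let $\mathcal N$ be the operator on the surface $r=1$ which multiplies $\ee^{\ii l\vp+\ii\xi z}$ by $\kappa H_l'(\kappa)/H_l(\kappa)$. Frequencies $|\xi|>k/2$ carry only negligible parts of our functions, and we remove them by a smooth even cut-off. For the other frequencies this multiplier and $1/H_l(\kappa)$ are bounded, with their $\xi$-derivatives, by powers of $k+|l|$. The operator $\mathcal N$ is symmetric. We put $\Lambda u=(\p_ru-\mathcal Nu)|_{r=1}$. The Wronskian relation gives
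\begin{equation}\label{wronski}
\Lambda\big(\ee^{\ii l\vp+\ii\xi z}J_l(\kappa r)\big)=-\frac{2\ii}{\pi H_l(\kappa)}\ee^{\ii l\vp+\ii\xi z}.
\end{equation}

We use Debye's expansion \cite[\S8.41]{W}, which is the saddle point expansion of Sommerfeld's integral and is uniform in our range of $b$. Together with Taylor's formula it gives
\begin{equation}\label{debye}
H_{m+l}(\kappa(\xi))\sim\Big(\frac2{\pi k\sin\alpha}\Big)^{1/2}\tau\,\ee^{-\ii l\alpha}\Big(1+\sum_{s\ge1}k^{-s}q_s(b,l,\xi)\Big),\qquad|l|+|\xi|\le k^{1/4}.
\end{equation}
The $q_s$ are smooth in $b$ and polynomial in $(l,\xi)$, and there is a similar expansion of the derivative. Hence $\mathcal N$ acts on $\ee^{\ii m\vp}c$ through a local operator. The multiplier $\kappa H_l'(\kappa r)/H_l(\kappa r)$ satisfies the Riccati equation with zero potential, so this local operator is $N_+^0$. From \eqref{wronski} and \eqref{debye} we also get
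\begin{equation}\label{source}
\Lambda u_m^0\equiv\ee^{\ii m\vp}\tau^{-1}d,\qquad d=-\lambda(2\pi k\sin\alpha)^{-1/2}(1+O(k^{-1}))g_1.
\end{equation}

Define the local operators
$$
L^v=N_-^v-N_+^0=-\lambda+O(1),\qquad\rho^v=-(L^v)^{-1}(N_+^v-N_+^0).
$$
The second one describes an internal reflection, and $\rho^0=0$. Put
\begin{equation}\label{cj}
c_0^v=(L^v)^{-1}d=(2\pi k\sin\alpha)^{-1/2}(1+O(k^{-1}))g_1,\qquad c_j^v=(\rho^vU^v)^jc_0^v.
\end{equation}
Where $p$ vanishes to order $s$, it follows from \eqref{Ndiff} that
\begin{align}
\rho^v-\rho^w&=(-\lambda)^{-s-2}\p_r^sp+O(k^{-s-3}),\label{rdiff}\\
c_0^v-c_0^w&=\big(-\lambda^{-s-2}\p_r^sp+O(k^{-s-3})\big)c_0^v.\label{cdiff}
\end{align}
In particular $\rho^v=O(k^{-2})$. The following series is therefore asymptotic, and we truncate it in $j$ as well.

\begin{proposition}\label{solution}
Let $u_m^v=\sum_{j\ge0}\tau^{2j}W^v[c_j^v]$. Then $T_vu_m^0\equiv vu_m^v$ in $L^2(\Omega)$. At $r=1$ we have $\Lambda u_m^v\equiv\Lambda u_m^0$ and
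\begin{equation}\label{trace}
u_m^v\equiv\ee^{\ii m\vp}\Big(\tau^{-1}c_0^v+\sum_{j\ge0}\tau^{2j+1}(1+\rho^v)U^vc_j^v\Big).
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{trace} follows from \eqref{dir}. By \eqref{dir} and \eqref{neu},
$$
\Lambda W^v[c]\equiv\ee^{\ii m\vp}L^v(\tau^{-1}c-\tau\rho^vU^vc).
$$
The series for $\Lambda u_m^v$ therefore telescopes to $\ee^{\ii m\vp}\tau^{-1}d\equiv\Lambda u_m^0$.

Let $G$ be the kernel of $R$. Green's formula in the infinite cylinder $r<1$ gives
$$
u_m^v+R(vu_m^v)\equiv\int_{r=1}(G\,\p_ru_m^v-u_m^v\,\p_rG)\dd S\quad\text{in }L^2(\Omega).
$$
By the addition theorem for Hankel functions, the right-hand side is $\mathcal S\Lambda u_m^v$ up to a negligible term. Here $\mathcal S$ is the single layer potential, which maps $\ee^{\ii l\vp+\ii\xi z}$ to $\frac{\pi\ii}2H_l(\kappa)J_l(\kappa r)\ee^{\ii l\vp+\ii\xi z}$. By \eqref{wronski} we have $\mathcal S\Lambda u_m^0=u_m^0$. Hence $(I+Rv)u_m^v\equiv u_m^0$ in $L^2(\Omega)$, and it remains to apply the uniformly bounded operator $T_v$.
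\end{proof}

\section{An asymptotic formula for the amplitude}

Fix $\vt$ and $\vt'$ with $\Theta\notin2\pi\ZZ$. By a \emph{ray} we mean a pair $(j,\alpha)$ such that
$$
j\in\{-1,1,2,3,\dots\},\qquad0<\alpha<\pi,\qquad2j\alpha-\Theta\in2\pi\ZZ.
$$
Its \emph{delay} is $2j\sin\alpha$. For $0<z<h$ and $n\ge0$ we put
\begin{equation}\label{points}
\vp_n=\vt+\frac\pi2+(1-2n)\alpha,\qquad y_n=(\omega(\vp_n),z)\in\Gamma,\qquad X_n=X(\vp_n,\alpha,z).
\end{equation}
A ray with $j\ge1$ enters the cylinder at $y_{j+1}$, is reflected at $y_j,\dots,y_1$, and leaves at $y_0$ in the direction $-\omega(\vt)$. The ray with $j=-1$ is reflected from the outside at $y_0$.

\begin{proposition}\label{expansion}
Let $g_1\in C_0^\infty((0,h))$ and $g_2\in C_0^\infty(\RR)$. Then
\begin{equation}\label{exp}
\scalar{(T_v-T_w)E_{\vt'}g_1}{E_\vt g_2}\sim k^{1/2}\sum_{(j,\alpha)}C_{j,\alpha}\,\ee^{2\ii jk\sin\alpha}\int_0^hF_{j,\alpha}(g_1\otimes g_2)(z,z)\dd z,
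\end{equation}
where the sum is taken over the rays and
$$
C_{j,\alpha}=2\ii\,(\pi\sin\alpha/|j|)^{1/2}\,\ee^{\ii\pi(\operatorname{sgn}j-2j)/4}.
$$
Each $F_{j,\alpha}=O(k^{-2|j|})$ is a formal series in $1/k$. Its coefficients are differential operators in two variables, with coefficients smooth in $z$. For every $M$, finitely many terms of \eqref{exp} leave an error at most $Ck^{-M}\|g_1\|_{C^{M'}}\|g_2\|_{C^{M'}}$ for some $M'$, when the supports are kept fixed.

The following formulas hold for $z$ near a height at which the stated assumptions are satisfied. The dots stand for lower powers of $k$.
\begin{itemize}
\item[\rm(a)] If $p$ vanishes to order $s$ near $y_0$, then $F_{-1,\alpha}=-\lambda^{-s-2}\p_r^sp(y_0)+\cdots$.
\item[\rm(b)] If $p$ and $v$ vanish to order $s$ near $y_1$, then $F_{1,\alpha}=(-\lambda)^{-s-2}\p_r^sp(y_1)+\cdots$.
\item[\rm(c)] Let $j\ge1$. Assume for $1\le n\le j$ that, near $y_n$, $v$ vanishes to order $s_n$, $\p_r^{s_n}v\ne0$, and $p$ vanishes to order $s_n+1$. Put $\delta(y_n)=\p_r^{s_n+1}p(y_n)/\p_r^{s_n}v(y_n)$. Then
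$$
F_{j,\alpha}=\frac1{2\ii k}\Big(\sum_{n=0}^jX_n-\frac1{\sin\alpha}\sum_{n=1}^j\delta(y_n)\Big)\prod_{n=1}^j(-\lambda)^{-s_n-2}\p_r^{s_n}v(y_n)+\cdots.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $M$ be given. We shall truncate the series in Proposition~\ref{solution} at a sufficiently large index $J$. Choose $\beta$ and $\chi$ as in Lemma~\ref{glancing}, with $\beta$ so small that $\beta<\alpha<\pi-\beta$ for all rays with $j\le J$. By that lemma we may replace $E_{\vt'}g_1$ by
$$
\chi(D_\vp/k)E_{\vt'}g_1=\sum_m\chi(m/k)\,\ii^m\ee^{-\ii m\vt'}u_m^0.
$$
This sum has $O(k)$ terms, and the results of Section 3 apply to each of them.

Write $E=E_\vt g_2$. Proposition~\ref{solution}, Green's formula and the symmetry of $\mathcal N$ give
$$
\scalar{T_vu_m^0}E\equiv\int_{r=1}(E\,\p_ru_m^v-u_m^v\,\p_rE)\dd S\equiv\int_{r=1}(E\,\Lambda u_m^0-u_m^v\,\Lambda E)\dd S.
$$
The first term on the right does not depend on the potential. To compute the second, we use \eqref{beam}, \eqref{wronski} and the identity $H_{-l}=(-1)^lH_l$, which give
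$$
\Lambda E=-\frac{2\ii}\pi\sum_l\ii^l\ee^{-\ii l(\vp-\vt)}H_l(\kappa(D_z))^{-1}\gamma(D_z/k)g_2.
$$
Let $c$ be a symbol. Its Fourier mode $\ee^{\ii l\vp}$ is paired, in $\int\ee^{\ii m\vp}c\,\Lambda E\dd S$, with the term of index $m+l$. By \eqref{debye} that term carries the factor $\ee^{\ii l(\vt+\pi/2+\alpha)}=\ee^{\ii l\vp_0}$. Summing over $l$ we obtain
$$
-\int_{r=1}\ee^{\ii m\vp}c\,\Lambda E\dd S\equiv\ii^m\ee^{\ii m\vt}\tau^{-1}\mathcal Pc,\qquad
\mathcal Pc=2\ii(2\pi k\sin\alpha)^{1/2}\int\big(c(\vp_0,z)g_2(z)+\cdots\big)\dd z.
$$
The terms of lower order in $\mathcal P$ involve derivatives of $c$ at $(\vp_0,z)$ and of $g_2$ at $z$, and they do not depend on the potential. By \eqref{trace}, the left-hand side of \eqref{exp} is thus, up to $O(k^{-M})$,
\begin{equation}\label{msum}
\sum_{j=-1}^J\sum_m\ee^{\ii m\Theta}\chi(b)\,\tau^{2j}(a_j^v-a_j^w)(b),\qquad b=m/k.
\end{equ}
where $a_{-1}^v=\mathcal Pc_0^v$ and $a_j^v=\mathcal P(1+\rho^v)U^v(\rho^vU^v)^jc_0^v$ for $j\ge0$.

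Poisson's summation formula turns the sum over $m$ into
$$
k\,\ee^{-\ii\pi j/2}\sum_{\nu\in\ZZ}\int\ee^{\ii k(2j\sigma(b)+(\Theta+2\pi\nu)b)}\chi(b)(a_j^v-a_j^w)(b)\dd b.
$$
The phase is stationary when $2j\alpha=\Theta+2\pi\nu$, which never happens for $j=0$. At a stationary point its value is $2j\sin\alpha$, its second derivative is $2j/\sin\alpha$, and $\chi=1$ nearby. The method of stationary phase now gives \eqref{exp}.

The leading coefficients in $\mathcal P$ and in $c_0^v$ have the product $2\ii$, which is included in $C_{j,\alpha}$. Hence (a) follows from \eqref{cdiff}. For $j\ge1$ the translations in $U^v$ place the $j$ factors $\rho^v$ of $(\rho^vU^v)^j$ at $y_1,\dots,y_j$. We compute $a_j^v-a_j^w$ by changing one factor at a time. Changing $1+\rho^v$ or $c_0^v$ gives a relative change $O(k^{-2})$, and the effect of changing a factor $U^v$ is given by \eqref{Udiff}.

In case (b) we have $\rho^v,\rho^w=O(k^{-s-2})$ near $y_1$, so the main term comes from \eqref{rdiff}. In case (c), formula \eqref{rdiff} shows that near $y_n$ both $\rho^v$ and $\rho^w$ have the leading term $(-\lambda)^{-s_n-2}\p_r^{s_n}v$, and that the leading term of $\rho^v-\rho^w$ is $-\delta/\lambda$ times this. Adding the contributions of the $j+1$ factors $U^v$ and the $j$ factors $\rho^v$, we obtain (c).
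\end{proof}

For backscattering we must know which rays arrive at the same time.

\begin{lemma}\label{delays}
Let $\Theta=\pi$, and let $(j,\alpha)$ be a ray for which $j=1$ or $j$ is an odd prime. Then the only rays with the same delay are $(j,\alpha)$ and $(j,\pi-\alpha)$. These have the same chords and the same points of reflection.
\end{lemma}

\begin{proof}
For a ray $(j',\alpha')$ with $j'\ge1$, the angle $\alpha'$ is an odd multiple of $\pi/(2j')$. Hence $2\sin\alpha'$ is an algebraic integer. The delay is $2$ if $j'=1$, and it is at least $2j'\sin(\pi/(2j'))>2$ if $j'>1$. The ray with $j'=-1$ has the delay $-2$. This settles the case $j=1$.

Let $j$ be an odd prime, and assume that $j'\sin\alpha'=j\sin\alpha$. Then $j'>1$. If $\alpha=\pi/2$, then $2\sin\alpha'=2j/j'$ is rational, so it equals $1$ or $2$. In the first case $j'=2j$ and $\alpha'\in\{\pi/6,5\pi/6\}$, and then $2j'\alpha'$ is not an odd multiple of $\pi$. Thus $j'=j$.

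If $\alpha\ne\pi/2$, then $2\sin\alpha=2\cos(\pi s/j)$ for an integer $s$ with $1\le s\le(j-1)/2$. The product of these $(j-1)/2$ algebraic integers is $1$, so each of them is a unit. Therefore $j/j'=(2\sin\alpha')/(2\sin\alpha)$ is an algebraic integer, which means that $j'$ divides $j$. Again $j'=j$. In both cases it follows that $\sin\alpha'=\sin\alpha$.

Finally, since $2j\alpha-\pi\in2\pi\ZZ$, replacing $\alpha$ by $\pi-\alpha$ in \eqref{points} changes $y_n$ into $y_{j+1-n}$.
\end{proof}

\section{Proofs of the uniqueness theorems}

Assume that $v$ is non-flat. Let $\Gamma_0$ be the set of all $y\in\Gamma$ for which there is an integer $s(y)$ such that $v$ vanishes to order $s(y)$ near $y$ and $\p_r^{s(y)}v(y)\ne0$. This set is open, and $s(y)$ is locally constant on it. It is also dense in $\Gamma$. Indeed, given a non-empty open set $U\subset\Gamma$, take the smallest $s$ for which $\p_r^sv$ is not identically zero on $U$. The points of $U$ where $\p_r^sv\ne0$ then belong to $\Gamma_0$.

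In both proofs we first show that
\begin{equation}\label{jets}
p\text{ vanishes to order }s(y)+1\text{ near every }y\in\Gamma_0.
\end{equation}
If this fails, the argument just given yields a non-empty open set $U\subset\Gamma_0$ and an integer $s$ such that
\begin{equation}\label{fail}
p\text{ and }v\text{ vanish to order }s\text{ on }U,\qquad\p_r^sp\ne0\text{ on }U.
\end{equation}
Once \eqref{jets} is known, the function $\delta$ in Proposition~\ref{expansion}(c) is defined and continuous on $\Gamma_0$.

\begin{proof}[Proof of Theorem~\ref{main}]
We take $\vt'=\vt$. Let $\phi\in C_0^\infty((0,2h)\setminus\{h\})$ be real. Apply Proposition~\ref{expansion} with $g_n=\psi_n\ee^{\ii\xi z}$, $n=1,2$, under the integral sign in Lemma~\ref{ends}. This is allowed since the error grows only polynomially in $\xi$. We find that $\mathcal A_\vt(\phi)$ has the expansion \eqref{exp}, with $g_1\otimes g_2$ replaced by $\psi_1(z)\psi_2(z')\phi(z+z')$. Only heights $z$ with $2z\in\supp\phi$ contribute, and a leading term $f(z)$ in (a), (b) or (c) contributes $\int f(z)\phi(2z)\dd z$.

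Let $\mathcal A^*$ be defined like $\mathcal A$, but with $\bar v$ and $\bar w$. Since $A_v(-k,\zeta)=\overline{A_{\bar v}(k,-\zeta)}$, Lemma~\ref{data} gives
\begin{equation}\label{zero}
\mathcal A_\vt(\phi)+\overline{\mathcal A^*_{\vt+\pi}(\phi)}=O(k^{-\infty}).
\end{equation}
A non-trivial finite sum $\sum c_t\ee^{\ii tk}$ does not tend to zero as $k\to\infty$. Hence the coefficient of each function $k^{1/2-n}\ee^{\ii tk}$ in the expansion of the left-hand side of \eqref{zero} is zero. The second term there has the frequency $t=2$, which comes from $j=-1$, and otherwise only negative frequencies.

\emph{Step 1: proof of \eqref{jets}.} Assume \eqref{fail}. Choose $\vt$ and $\phi$ so that $(\omega(\vt),z)\in U$ whenever $2z\in\supp\phi$. By Lemma~\ref{delays} and (b), the leading term with frequency $2$ in $\mathcal A_\vt(\phi)$ is
$$
k^{1/2}\ee^{2\ii k}\,C_{1,\pi/2}\,(-2\ii k)^{-s-2}\int\p_r^sp(\omega(\vt),z)\phi(2z)\dd z.
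$$
By (a), the second term in \eqref{zero} gives exactly the same contribution, because $\overline{C_{-1,\pi/2}}=-C_{1,\pi/2}$. The integral must therefore vanish for all such $\phi$, which contradicts \eqref{fail}.

\emph{Step 2: an identity along the rays.} Let $(j,\alpha)$ be a ray for which $j$ is an odd prime. Its delay is greater than $2$. By Lemma~\ref{delays}, only $(j,\alpha)$ and $(j,\pi-\alpha)$ contribute to this frequency in \eqref{zero}, and their leading terms in (c) are equal. Choosing $\phi$ with small support we conclude that
\begin{equation}\label{rays}
\sum_{n=0}^jX_n=\frac1{\sin\alpha}\sum_{n=1}^j\delta(y_n)\qquad\text{if }y_1,\dots,y_j\in\Gamma_0.
\end{equation}
The height $z=h/2$ is included by continuity.

\emph{Step 3: $\delta=0$.} Take $\alpha=\pi/2$ and $j=3,5$. All the chords are then the same diameter, with end points $y_1$ and $y_2$. If both of these are in $\Gamma_0$, then \eqref{rays} gives
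$$
4X_0=2\delta(y_1)+\delta(y_2),\qquad6X_0=3\delta(y_1)+2\delta(y_2).
$$
Hence $\delta(y_2)=0$. Such points $y_2$ are dense, so $\delta=0$ on $\Gamma_0$.

\emph{Step 4: $X=0$.} For given $(j,\alpha)$, the condition in \eqref{rays} holds for an open dense set of $(\vt,z)$. Since $X$ is continuous, it follows that
$$
\sum_{n=0}^jX(\vp-2n\alpha,\alpha,z)=0\qquad\text{for all }\vp\text{ and }z,
$$
whenever $j$ is an odd prime and $2j\alpha$ is an odd multiple of $\pi$. These $\alpha$ form a dense subset of $(0,\pi)$.

Let $\hat X_l(\alpha,z)$ be the $l$th Fourier coefficient of $X$ in $\vp$, and put $q=\ee^{-2\ii l\alpha}$. Then
$$
\hat X_l(\alpha,z)\sum_{n=0}^jq^n=0,\qquad q^j=(-1)^l.
$$
If the geometric sum vanishes, then $q\ne1$ and $q^{j+1}=1$, and this forces $q=-1$. For fixed $l$ that happens for at most finitely many $\alpha\in(0,\pi)$. Thus $\hat X_l=0$ for a dense set of $\alpha$, and by continuity for all $\alpha$.

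We have proved that the X-ray transform of $p(\cdot,z)$ vanishes for every $z\in(0,h)$. Hence $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Let $\eta_0=(\omega(\vt),0)$. We keep $\vt$ fixed and vary $\vt'$. Choose $g_2$ equal to $1$ near $[0,h]$. By \eqref{taylor}, $E_\vt g_2-e_{k\eta_0}$ is then negligible in $\Omega$. The hypothesis and the symmetry of $T_v-T_w$ show that the left-hand side of \eqref{exp} is negligible for every $g_1\in C_0^\infty((0,h))$ and every $\vt'$.

Given $(j,\alpha)$ we choose $\vt'$ so that $\Theta=2j\alpha$. Any other ray $(j',\alpha')$ then has $\alpha'=(j\alpha+\pi\nu)/j'$ for some $\nu\in\ZZ$. If $jj'<0$, the two delays have opposite signs. Otherwise they are different analytic functions of $\alpha$. Hence there is a countable set $Z$, which we take to contain $\pi\mathbb Q$, such that for $\alpha\notin Z$ and every $j$ no other ray has the same delay as $(j,\alpha)$. For these $\alpha$ the leading terms in (a), (b) and (c) must vanish.

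As $\alpha$ runs through $(0,\pi)$, the points $y_0$ and $y_1$ run through two complementary open half circles. Thus (a) and (b) exclude \eqref{fail}, and \eqref{jets} holds.

By Baire's theorem there is a dense set of $(\alpha,z)$ such that $\alpha\notin Z$ and $y_n\in\Gamma_0$ for all $n\ge1$. For such $(\alpha,z)$, (c) gives \eqref{rays} for every $j\ge1$. The points $y_n$ do not depend on $j$, so subtraction gives $X_j\sin\alpha=\delta(y_j)$ for $j\ge2$. Since $\alpha/\pi$ is irrational, the $\vp_j$ are dense in the circle. By continuity,
$$
X(\vp,\alpha,z)\sin\alpha=\delta(\omega(\vp),z)\qquad\text{when }(\omega(\vp),z)\in\Gamma_0\text{ and }0<\alpha<\pi.
$$
Letting $\alpha\to0$ we get $\delta=0$. Hence $X=0$, and $p=0$.
\end{proof}

\end{document}
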